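\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\irrpi}[1]{\Irr_{\pi'}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
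\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Characters of $\pi'$-degree and solvable Hall subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character degrees, Hall subgroups, fields of values}
\subjclass[2020]{20C15, 20C33, 20D20}

\begin{abstract}
We prove that a finite group with a non-trivial solvable Hall $\pi$-subgroup has a non-principal irreducible character of $\pi'$-degree with values in $\QQ(e^{2\pi i/p})$, for some $p\in\pi$. We also list all simple groups with a Hall $\pi$-subgroup for which this conclusion fails. This settles the case $2\in\pi$, left open by Giannelli and Hung. Finally, we extend Thompson's theorem on character degrees to Hall subgroups of odd order.
\end{abstract}

\maketitle

\section*{Introduction}

For a finite group $G$ and a set of primes $\pi$, we denote by $\irrpi G$ the set of irreducible characters of $G$ whose degree is a $\pi'$-number, and by $\pi(G)$ the set of prime divisors of $|G|$. We put $\zeta_n=e^{2\pi i/n}$. Navarro and Tiep \cite{NT06,NT08} proved that if $p\in\pi(G)$, then $G$ has a non-principal character of $p'$-degree with values in $\QQ(\zeta_p)$. Giannelli, Schaeffer Fry and Vallejo \cite{GSV} showed that a non-trivial group has a non-principal character of $\pi'$-degree whenever $|\pi|\leq 2$. For $\pi=\{2,p\}$, the field of values was brought under control in \cite{GHSV}, and principal blocks are considered in \cite{GMV}.

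For larger sets of primes some hypothesis is needed. Giannelli and Hung \cite{GH} recently extended the Navarro--Tiep theorem to groups with a non-trivial Hall $\pi$-subgroup, provided that $2\notin\pi$. They observed that their statement can fail when $2\in\pi$ and $|\pi|\geq 3$, and they left the role of the prime $2$ unexplained. Our first result says that what matters is the solvability of the Hall subgroup, which is automatic when its order is odd.

\begin{thmA}
Let $\pi$ be any set of primes, and suppose that the finite group $G$ has a non-trivial solvable Hall $\pi$-subgroup. Then there are $p\in\pi$ and $1_G\neq\chi\in\irrpi G$ such that $\QQ(\chi)\subseteq\QQ(\zeta_p)$.
\end{thmA}

Solvability cannot be omitted, as shown by the Hall $\{2,3,5\}$-subgroup $\Al_6$ of $\Al_7$. Neither can the existence of a Hall subgroup: for \emph{every} $\pi$ with $|\pi|\geq3$, we construct in Proposition \ref{triples} a simple group with no non-principal character of $\pi'$-degree.

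\smallskip

Our proofs depend on the Classification of Finite Simple Groups and on the classification of their Hall subgroups. The main step is to find all the obstructions, with no solvability assumption.

\begin{thmB}
Let $S$ be a non-abelian simple group with a Hall $\pi$-subgroup $H>1$. Then there are $p\in\pi$ and $1_S\neq\chi\in\irrpi S$ with $\QQ(\chi)\subseteq\QQ(\zeta_p)$, unless one of the following holds.
\begin{enumerate}
\item[(a)] $H=S$.
\item[(b)] $S=\Al_n$ and $H=\Al_{n-1}$, where $n\geq 7$ is prime.
\item[(c)] $(S,H)$ is $(\mathrm M_{22},\,2^4{:}\Al_6)$ or $(\mathrm M_{23},\,\mathrm M_{22})$.
\item[(d)] $S=\SL_n(2)$, where $n\geq5$ is prime, and $H$ is the stabilizer of a point or of a hyperplane.
\item[(e)] $S=\SL_{11}(2)$, and $H$ is the stabilizer of a subspace of dimension $5$ or $6$.
\item[(f)] $S=\Omega^+_{2n}(2)$ with $n\geq5$ a Fermat prime, or $S=\Omega^-_{2n}(2)$ with $n-1$ a Mersenne prime, and $H$ is the stabilizer of a singular point.
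\end{enumerate}
In each of the cases {\rm (a)--(f)} we have $\irrpi S=\{1_S\}$.
\end{thmB}

The examples (a) and (b) were pointed out in \cite{GH}. Note that the field of values is never the obstruction: if $S$ has a non-principal character of $\pi'$-degree at all, then it has one with values in some $\QQ(\zeta_p)$.

The method comes from \cite[Section 3]{GSV}. For a group of Lie type, one uses the Steinberg character if the defining prime is outside $\pi$. Otherwise one looks for a semisimple element of the dual group that centralizes a Sylow subgroup for each of the remaining primes. In \cite{GSV} only one prime remains, and the center of its Sylow subgroup supplies the element. For us, the Hall subgroup places all these Sylow subgroups in one Levi subgroup, and we use the center of that Levi subgroup instead. (For a maximally split torus this was done in \cite{GH}.) Over $\FF_2$ this center is trivial, which accounts for (d)--(f).

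\smallskip

The same characters give information on groups with $\irrpi G=\Lin(G)$, where $\Lin(G)$ is the set of linear characters. If $\pi=\{p\}$, such a group has a normal $p$-complement by a theorem of Thompson \cite{Th70}, and it is in fact solvable (see \cite{Be}). For two primes there are many non-solvable examples \cite{GSV}. In the presence of a Hall subgroup of odd order, just one family of composition factors survives.

\begin{thmC}
Let $G$ be a finite group with a solvable Hall $\pi$-subgroup, and suppose that $\irrpi G=\Lin(G)$. Let $S$ be a non-abelian composition factor of $G$.
\begin{enumerate}
\item[(i)] If $2\notin\pi$, then $S\cong\PSL_2(3^f)$, where $3f$ is a $\pi$-number, $3^f+1$ is a $\pi'$-number, and $3^f-1$ is not a $\pi'$-number. Every simple group of this form occurs.
\item[(ii)] If $2\in\pi$, then $S$ is of Lie type in characteristic $2$, and its Borel subgroups have $\pi'$-index.
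\end{enumerate}
\end{thmC}

The smallest instance of (i) is the group $\PSL_2(27)\rtimes C_3$ with $\pi=\{3,13\}$, which appears in \cite{GSV}. Part (ii) is a necessary condition only. As a consequence of (i), Thompson's theorem holds verbatim for nilpotent Hall subgroups of odd order (Corollary \ref{thompson}).

\smallskip

In Section 1 we deduce Theorems A and C from statements on simple groups. These are proved for alternating and sporadic groups in Section 2, and for groups of Lie type in Section 3. Section 4 shows that the hypothesis on Hall subgroups is needed for every set of at least three primes.

\section{On Theorems A and C}

If $H$ is a Hall $\pi$-subgroup of $G$ and $N\triangleleft G$, then $H\cap N$ and $HN/N$ are Hall $\pi$-subgroups of $N$ and $G/N$. We use this freely. In this section we assume Theorem B, which follows from Proposition \ref{Balt} and Theorem \ref{BLie}. The next lemma is known (see \cite[Lemma 2.2]{GHSV}), and we include the short argument.

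\begin{lem}\label{step}
Let $M\triangleleft G$ have odd prime index $r$, and let $p\neq r$ be a prime. If $\psi\in\Irr(M)$ has values in $\QQ(\zeta_p)$, then so does some $\chi\in\Irr(G)$ lying over $\psi$.
\end{lem}

\begin{proof}
If $\psi$ is not $G$-invariant, take $\chi=\psi^G$. Otherwise the extensions of $\psi$ are the characters $\chi_0\lambda$, where $\chi_0$ is one extension and $\lambda\in\Irr(G/M)$. They are permuted by the abelian group $\Gamma=\mathrm{Gal}(\QQ(\zeta_{p|G|})/\QQ(\zeta_p))$. Choose $\sigma\in\Gamma$ inverting $\zeta_r$, and write $\chi_0^\sigma=\chi_0\mu$. Then $\sigma$ fixes $\chi_0\lambda$ if, and only if, $\lambda^2=\mu$. Thus $\sigma$ fixes exactly one extension, which is therefore fixed by $\Gamma$.
\end{proof}

The induction below is the one used in \cite[Section 3]{GH}.

\begin{thm}\label{general}
Suppose that $G$ has a non-trivial Hall $\pi$-subgroup, and that $\irrpi S\neq\{1_S\}$ for every non-abelian composition factor $S$ of $G$. Then there are $p\in\pi$ and $1_G\neq\chi\in\irrpi G$ with $\QQ(\chi)\subseteq\QQ(\zeta_p)$.
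\end{thm}

\begin{proof}
Let $M$ be a maximal normal subgroup of $G$. Suppose first that $G/M$ is non-abelian. If some prime in $\pi$ divides $|G/M|$, apply Theorem B to $G/M$. If not, any non-principal rational irreducible character of $G/M$ will do, and one exists by \cite{NT08}.

Now let $|G/M|=r$ be prime. If $r\in\pi\cup\{2\}$, take a non-principal linear character of $G/M$. Otherwise $M$ satisfies the hypotheses. By induction, there is $1_M\neq\psi\in\irrpi M$ with values in $\QQ(\zeta_p)$ for some $p\in\pi$. The character given by Lemma \ref{step} has degree $\psi(1)$ or $r\psi(1)$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem A]
Every non-abelian composition factor $S$ of $G$ has a solvable Hall $\pi$-subgroup, possibly trivial. None of the subgroups $H$ in (a)--(f) is solvable, so $\irrpi S\neq\{1_S\}$ by Theorem B. Now apply Theorem \ref{general}.
\end{proof}

We call a non-abelian simple group $S$ \emph{$\pi$-admissible} if there is $\Psi\in\irrpi{\Aut(S)}$ such that $\Psi_S$ is multiplicity-free and different from $1_S$. The following is a variant of \cite[Lemma 5]{BCLP} and \cite[Lemma 4.3]{GSV}, where $\Psi_S$ is required to be irreducible.

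\begin{lem}\label{admissible}
Suppose that $G$ has a Hall $\pi$-subgroup $H$ and a $\pi$-admissible composition factor $S$. Then $\irrpi G\neq\Lin(G)$.
\end{lem}

\begin{proof}
After factoring out the centralizer of a suitable chief factor, we may assume that
$$K=S_1\times\cdots\times S_k\leq G\leq\Aut(S)\wr\Sy_k,$$
where $S_i\cong S$. The character $\Psi\times\cdots\times\Psi$ extends to the wreath product. Let $\Theta$ be the restriction of such an extension to $G$. Let $\mathcal O$ be the set of irreducible constituents of $\Psi_S$. Then $\Theta_K$ is the multiplicity-free sum of the characters $\theta_1\times\cdots\times\theta_k$ with $\theta_i\in\mathcal O$.

The solvable group $\Out(S)$ is transitive on $\mathcal O$, and $|\mathcal O|$ is a $\pi'$-number. By Hall's theorem, every $\pi$-subgroup of $\Out(S)$ fixes a member of $\mathcal O$. Choose one factor $S_i$ from each $H$-orbit, choose $\theta_i\in\mathcal O$ fixed by $N_H(S_i)$, and transport $\theta_i$ along the orbit by $H$. This gives an $H$-invariant constituent $\eta$ of $\Theta_K$.

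Since $\eta$ has multiplicity one, its isotypic component in a module affording $\Theta$ affords an extension $\hat\eta$ of $\eta$ to the stabilizer $G_\eta$. By the Clifford correspondence, $\hat\eta^G$ is irreducible. Its degree $|G:G_\eta|\,\eta(1)$ is greater than $1$, and is a $\pi'$-number because $H\leq G_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The group $S$ has a solvable Hall $\pi$-subgroup, and by Lemma \ref{admissible} it is not $\pi$-admissible. Propositions \ref{Calt} and \ref{CLie} below show that $S$ is as stated.

Conversely, let $2\notin\pi$, and let $S=\PSL_2(q)$ with $q=3^f$ be as in (i). Put $G=S\rtimes\langle\varphi\rangle$, where $\varphi$ is the standard field automorphism of order $f$. The normalizer in $G$ of a Sylow $3$-subgroup of $S$ is solvable of index $q+1$, so $G$ has a solvable Hall $\pi$-subgroup. Let $\chi\in\irrpi G$ lie over $\theta\in\Irr(S)$. Then $\theta$ has $\pi'$-degree, and it is $\varphi$-invariant because $f$ is a $\pi$-number.

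As $f$ is odd, the non-trivial degrees of $S$ are $(q-1)/2$, $q-1$, $q$ and $q+1$. Only the last is a $\pi'$-number. The characters of that degree correspond to the pairs $\{\lambda,\lambda^{-1}\}$ of non-principal characters of a cyclic group of odd order $(q-1)/2$, and $\varphi$ acts by $\lambda\mapsto\lambda^3$. So none of them is $\varphi$-invariant. Hence $\theta=1_S$, and $\chi$ is linear.
\end{proof}

\begin{cor}\label{thompson}
Suppose that $2\notin\pi$, that $G$ has a Hall $\pi$-subgroup $H$, and that $\irrpi G=\Lin(G)$. If $3\notin\pi$, then $G$ is solvable. If $H$ is nilpotent, then $G$ is solvable and has a normal $\pi$-complement.
\end{cor}

\begin{proof}
By the Feit--Thompson theorem, Theorem C applies. The Hall $\pi$-subgroups of the groups in Theorem C(i) are Frobenius groups (see Theorem \ref{HallLie}), so $G$ is solvable in both cases. A theorem of Navarro and Wolf, recorded as \cite[Theorem 1.2]{GSV}, now gives $N_G(H)\cap G'=H'$. Let $H$ be nilpotent, let $p\in\pi$, and let $P$ be the Sylow $p$-subgroup of $H$. Then $P\cap O^p(G)\leq P\cap G'=P'$. By Tate's theorem \cite[IV.4.7]{Hu}, the group $O^p(G)$ is $p$-nilpotent, and hence it is a $p'$-group. Thus $G$ has a normal $p$-complement for every $p\in\pi$.
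\end{proof}

\begin{rem}
Case (ii) of Theorem C does occur. For $\pi=\{2,5,31\}$, the group $G=\SL_2(32)\rtimes C_5$ has a solvable Hall $\pi$-subgroup of index $33$. The argument in the proof of Theorem C shows that $\irrpi G=\Lin(G)$.
\end{rem}

\section{Alternating and sporadic groups}

\subsection*{Background}
In this section $S$ is an alternating group $\Al_n$ with $n\geq5$ and $n\neq6$, a sporadic group, or the Tits group. Thus $|\Out(S)|\leq2$. The group $\Al_6\cong\PSL_2(9)$ belongs to Section 3.

The conclusion of Theorem A is already known, for any non-abelian simple group, in two situations. If the Hall subgroup has odd order, it is the main theorem of \cite{GH}. If the Hall subgroup has even order, divisible by at most two primes, it follows from \cite{NT08} and \cite[Theorem A]{GHSV}. Case (a) of Theorem B is clear. So in proving Theorem B, here and in the next section, we may assume that
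\begin{equation}\label{standing}
H<S,\qquad 2\in\pi,\qquad |\pi\cap\pi(S)|\geq3 .
\end{equation}
All the cases (b)--(f) satisfy \eqref{standing}. The following description is due to P.~Hall, Thompson, Gross and Revin; see \cite[Section 8]{VR}.

\begin{thm}\label{Hallalt}
Let $H<S$ be a Hall $\pi$-subgroup, where $2\in\pi$ and $|\pi\cap\pi(S)|\geq2$.
\begin{enumerate}
\item[(1)] If $S=\Al_n$, then either $n$ is prime and $H=\Al_{n-1}$, or $n\in\{7,8\}$ and $\pi\cap\pi(S)=\{2,3\}$.
\item[(2)] Otherwise $S$ is one of $\mathrm M_{11},\mathrm M_{22},\mathrm M_{23},\mathrm M_{24},\mathrm J_1,\mathrm J_4$. If $S=\mathrm M_{22}$, then $H=2^4{:}\Al_6$. If $|\pi\cap\pi(S)|\geq3$, then $S$ and $\pi\cap\pi(S)$ appear in the table below, and in the third row $H=\mathrm M_{22}$.
\end{enumerate}
\end{thm}

$$\begin{array}{c|l|c}
S&\pi\cap\pi(S)&\chi(1)\\ \hline
\mathrm M_{11}&\{2,3,5\}&11\\
\mathrm M_{22}&\{2,3,5\}&\text{none}\\
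\mathrm M_{23}&\{2,3,5,7,11\}&\text{none}\\
\mathrm M_{23}&\{2,3,5\},\ \{2,3,5,7\}&253\\
\mathrm M_{24}&\{2,3,5\}&23\\
\mathrm J_1&\{2,3,5\},\ \{2,3,7\}&209\\
\mathrm J_4&\{2,3,5\}&889111=23\cdot29\cdot31\cdot43
\end{array}$$

\subsection*{Main results}

\begin{prop}\label{Balt}
Theorem B holds for $S$.
\end{prop}

\begin{proof}
Assume \eqref{standing}. If $S=\Al_n$, then $n\geq7$ is prime and $H=\Al_{n-1}$, so a non-principal character of $\pi'$-degree would have degree $n$. As noted in \cite{GH}, there is no such character. For $n=7$ this is read from the character table. For $n\geq11$, every non-linear character of $\Sy_n$ has degree $n-1$ or degree at least $n(n-3)/2>2n$, by \cite{Ra}.

For the other groups we use \cite{Atlas}. Each number in the last column of the table is a $\pi'$-number and is the degree of exactly one irreducible character, which is therefore rational. In the two remaining rows $|S:H|$ is $77$ and $23$, respectively, and no non-trivial character degree divides it.
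\end{proof}

\begin{prop}\label{Calt}
If $S$ has a solvable Hall $\pi$-subgroup, then $S$ is $\pi$-admissible.
\end{prop}

\begin{proof}
There is $1_S\neq\theta\in\irrpi S$, by Proposition \ref{Balt} if $\pi\cap\pi(S)\neq\emptyset$ and trivially otherwise. If $2\notin\pi$ or $\Out(S)=1$, let $\Psi$ be any irreducible character of $\Aut(S)$ over $\theta$.

So let $2\in\pi$ and $|\Out(S)|=2$. If $\pi\cap\pi(S)=\{2\}$, then $\Aut(S)$ has a non-linear irreducible character $\Psi$ of odd degree by \cite{Th70}, and $\Psi_S$ is irreducible. Otherwise Theorem \ref{Hallalt} shows that $\pi\cap\pi(S)=\{2,3\}$ and that $S$ is $\Al_5$, $\Al_7$ or $\Al_8$. These groups have a unique irreducible character of degree $5$, $35$ and $7$, respectively, and it extends to $\Aut(S)$.
\end{proof}

\section{Groups of Lie type}

\subsection*{Background}
Let $S$ be a simple group of Lie type in characteristic $\ell$, other than the Tits group. We write $S=[G,G]$, where $G=\bG^F$ for a simple algebraic group $\bG$ of adjoint type and a Steinberg endomorphism $F$, and we put $d=|G:S|$. Let $B$ be a Borel subgroup of $G$, and let $T=\bT^F\leq B$ be a maximally split torus. Let $G^*$ be the dual group, and let $T^*=\bT^{*F^*}$ be dual to $T$. Then $|T^*|=|T|$ and $|Z(G^*)|=d$.

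We refer to \cite[Sections 1.7, 2.5 and 2.6]{GM} for the following facts. The set $\Irr(G)$ is partitioned into Lusztig series $\mathcal E(G,s)$, one for each semisimple class of $G^*$. The degrees in $\mathcal E(G,s)$ are
\begin{equation}\label{degree}
|G^*:C_{G^*}(s)|_{\ell'}\,\psi(1),
\end{equation}
where $\psi$ runs over the unipotent characters of $C_{G^*}(s)$. Since $Z(\bG)$ is trivial, $\mathcal E(G,s)$ contains a unique semisimple character $\chi_s$, which corresponds to $\psi=1$. It is a rational linear combination of Deligne--Lusztig characters attached to torus characters of order $o(s)$, so its values lie in $\QQ(\zeta_{o(s)})$. The characters of $G/S$ are the $\chi_z$ with $z\in Z(G^*)$, and $\chi_s\chi_z=\chi_{sz}$. Irreducible characters of $G$ have multiplicity-free restriction to $S$.

The Steinberg character of $S$ is rational, has $\ell$-power degree, and extends to $\Aut(S)$ by \cite{Fe}. In linear groups and in groups of type $D_n$ and ${}^2\!D_n$, every non-principal unipotent character has degree divisible by $\ell$, by \cite[Theorem 6.8]{Ma}.

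We also need the following result of Gross \cite{Gr} and Revin \cite{Re}; see \cite[Section 8]{VR}.

\begin{thm}\label{HallLie}
Let $\ell\in\pi$, and let $H<S$ be a Hall $\pi$-subgroup. Then either $H$ lies in a Borel subgroup of $S$, or $H$ is parabolic and one of the following holds.
\begin{enumerate}
\item[(1)] $S=\PSL_n(q)$ with $\gcd(n,q-1)=1$, and $H$ is the stabilizer of a flag. The dimensions of the factors of the flag are, in some order, $(1,n-1)$ with $n$ an odd prime, or one of $(2,2)$, $(2,3)$, $(1,2,2)$, $(3,4)$, $(4,4)$, $(5,6)$.
\item[(2)] $S=\Omega^\epsilon_{2n}(q)$ with $q$ even and $n\geq4$, and $H$ is the stabilizer of a singular point. Here $n$ is a Fermat prime if $\epsilon=+$, and $n-1$ is a Mersenne prime if $\epsilon=-$.
\end{enumerate}
\end{thm}

Note that $d=1$ in both (1) and (2).

\subsection*{Main results}
We first produce the characters.

\begin{lem}\label{semisimple}
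Let $s\in G^*$ have prime order $p$, where $p\nmid\ell d$. Then $\chi_s$ restricts to a non-principal irreducible character of $S$ with values in $\QQ(\zeta_p)$.
\end{lem}

\begin{proof}
Let $z\in Z(G^*)$ satisfy $\chi_s\chi_z=\chi_s$. Then $sz$ is conjugate to $s$, so $z^p=1$ and hence $z=1$. As $G/S$ is abelian, it follows that $\chi_s$ restricts irreducibly to $S$. The restriction is non-principal because $s\notin Z(G^*)$.
\end{proof}

\begin{lem}\label{borel}
Suppose that $|G:B|$ is a $\pi'$-number, and let $p\in\pi\cap\pi(S)$ be different from $2$ and $\ell$. Then $S$ has a non-principal irreducible character of $\pi'$-degree with values in $\QQ(\zeta_p)$.
\end{lem}

\begin{proof}
Assume that $p$ divides $d$. Since $p$ is odd, either $S=\PSL_n^\epsilon(q)$ and $p\mid\gcd(n,q-\epsilon)$, or $S=E_6^\epsilon(q)$ and $p=3$ divides $q-\epsilon$. If $\epsilon=-$, then $q+1$ divides $|G:B|$. If $\epsilon=+$, then $|G:B|\equiv|W|\equiv0\pmod p$, where $W$ is the Weyl group. Both contradict the hypothesis, so $p\nmid d$.

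Now $p$ divides $|T|=|T^*|$, so we may choose $s\in T^*$ of order $p$. As $T^*\leq C_{G^*}(s)$, the degree of $\chi_s$ divides $|G^*:T^*|_{\ell'}=|G:B|$. We conclude by Lemma \ref{semisimple}.
\end{proof}

Next we show that (d)--(f) are genuine exceptions. In these cases $S=G\cong G^*$ and $2\in\pi$. So a non-principal character of $\pi'$-degree lies in $\mathcal E(G,s)$ for some $s\neq1$. By \eqref{degree}, the number
$$\Delta(s)=|S:C_S(s)|_{2'}$$
is then a $\pi'$-number, and so it divides $|S:H|$. We will show that no semisimple element $s\neq1$ has this property.

\begin{lem}\label{linear}
In cases {\rm (d)} and {\rm (e)} of Theorem B we have $\irrpi S=\{1_S\}$.
\end{lem}

\begin{proof}
Let $1\neq s\in\SL_n(2)$ be semisimple. Then $C_S(s)=\prod_j\GL_{m_j}(2^{e_j})$, where $\sum_jm_je_j=n$. At most one of the $e_j$ equals $1$, and we may assume that $e_1\geq2$.

In case (d) we have $|S:H|=2^n-1$. Put $k=m_1e_1\geq2$. Since $C_S(s)\leq\GL_{m_1}(2^{e_1})\times\GL_{n-k}(2)$, the number $\Delta(s)$ is a multiple of
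$$\begin{bmatrix}n\\k\end{bmatrix}_2\ \prod_{1\leq i\leq k,\ e_1\nmid i}(2^i-1),$$
where the first factor is the Gaussian binomial coefficient. If $k\leq n-2$, that factor exceeds $2^n-1$. If $k=n-1$, it equals $2^n-1$, and the product includes $2^{n-2}-1>1$. If $k=n$, then $e_1=n$ because $n$ is prime, and the product is at least $3(2^{n-1}-1)$. In all cases $\Delta(s)>2^n-1$.

In case (e), both $7$ and $31$ lie in $\pi$, and the corresponding parts of $|S|$ are $7^3$ and $31^2$. For $me\leq11$, the exponents of $7$ and $31$ in $|\GL_m(2^e)|$ are
$$\lfloor me/\mathrm{lcm}(3,e)\rfloor\qquad\text{and}\qquad\lfloor me/\mathrm{lcm}(5,e)\rfloor,$$
respectively. Suppose that $31\nmid\Delta(s)$. Then the factors with $e_j\in\{1,5\}$ account for at least $10$ of the $11$ dimensions, so there are no other factors. Hence $e_1=5$. The factors with $e_j=5$ have order prime to $7$, and a factor with $e_j=1$ has $m_j\leq6$. Therefore $7^3\nmid|C_S(s)|$, and $7$ divides $\Delta(s)$.
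\end{proof}

\begin{lem}\label{orthogonal}
In case {\rm (f)} of Theorem B we have $\irrpi S=\{1_S\}$.
\end{lem}

\begin{proof}
Here $S=\Omega_{2n}^\epsilon(2)$ with $n\geq4$ and $\epsilon=(-1)^{n-1}$. Put $a_i=2^i+(-1)^i$ and $b_i=2^i-(-1)^i$. Then $|S:H|=a_na_{n-1}$. Moreover, for $m,k\geq1$ and $\delta=(-1)^{m-1}$, we have
$$|\Omega_{2m}^\delta(2)|_{2'}=a_m\prod_{i=1}^{m-1}a_ib_i\qquad\text{and}\qquad|\GU_k(2)|_{2'}=\prod_{i=1}^kb_i .$$

Suppose that $s\neq1$ is semisimple and that $\Delta(s)$ divides $a_na_{n-1}$. As $3\in\pi$, the element $s$ centralizes a Sylow $3$-subgroup of $S$. The natural module is the orthogonal sum of a hyperbolic plane and $n-1$ anisotropic planes. Let $E$ be the elementary abelian group of order $3^{n-1}$ generated by the rotations of the anisotropic planes. After conjugation, $s$ centralizes $E$. The $n$ planes are the isotypic components of $E$, so $s$ stabilizes each of them. Since $s$ has odd order, we get $s\in E$.

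Thus $s$ acts non-trivially on exactly $k$ of the planes, where $1\leq k\leq n-1$. With $m=n-k$ and $\delta=(-1)^{m-1}$, we have $C_S(s)=\GU_k(2)\times\Omega^\delta_{2m}(2)$. Hence
$$\Delta(s)=\frac{b_mb_{m+1}\cdots b_{n-1}}{b_1b_2\cdots b_k}\ \prod_{i=m+1}^na_i .$$
The fraction is an integer, being the odd part of the index of $\GU_k(2)\times\GU_{m-1}(2)$ in $\GU_{n-1}(2)$.

If $k\geq3$, then $\Delta(s)\geq a_na_{n-1}a_{n-2}>a_na_{n-1}$. If $k=2$, then $\Delta(s)=a_na_{n-1}b_{n-1}b_{n-2}/9>a_na_{n-1}$. If $k=1$, then $\Delta(s)=a_nb_{n-1}/3$, where $b_{n-1}/3$ is greater than $1$ and prime to $a_{n-1}$. Each case gives a contradiction.
\end{proof}

\begin{thm}\label{BLie}
Theorem B holds for the simple groups of Lie type.
\end{thm}

\begin{proof}
By Lemmas \ref{linear} and \ref{orthogonal}, it remains to find $\chi$ outside the cases (d)--(f). We assume \eqref{standing}. If $\ell\notin\pi$, the Steinberg character works. So let $\ell\in\pi$. If $H$ lies in a Borel subgroup, then $|G:B|$ is a $\pi'$-number. By \eqref{standing}, Lemma \ref{borel} applies.

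We are left with (1) and (2) of Theorem \ref{HallLie}, where $S=G$. Let $L$ be a Levi complement of $H$, and let $L^*\leq G^*$ be dual to $L$. Suppose that $q>2$, and let $p$ be a prime divisor of $q-1$. Since $q-1$ divides $|L|$, we have $p\in\pi$. Also $q-1$ divides $|Z(L^*)|$, so there is $s\in Z(L^*)$ of order $p$. Then $\chi_s(1)$ divides $|G^*:L^*|_{\ell'}=|S:H|$, and Lemma \ref{semisimple} applies.

Finally let $q=2$. Case (2) of Theorem \ref{HallLie} is (f), so we consider the flags in (1). The types $(1,2)$, $(2,2)$ and $(1,2,2)$ give $\pi\cap\pi(S)=\{2,3\}$, against \eqref{standing}. The types $(3,4)$ and $(4,4)$ do not give Hall subgroups, because their indices $11811$ and $200787$ are divisible by $3$. The type $(1,n-1)$ with $n\geq5$ is (d), and $(5,6)$ is (e). For the type $(2,3)$, take $s\in\SL_5(2)$ of order $3$ with a fixed space of dimension $3$. Its centralizer is $C_3\times\SL_3(2)$, so $\chi_s(1)=155=|S:H|$. The values of $\chi_s$ lie in $\QQ(\zeta_3)$, and $3\in\pi$.
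\end{proof}

We now turn to the statement needed for Theorem C.

\begin{prop}\label{CLie}
Suppose that $S$ has a solvable Hall $\pi$-subgroup $H$ and is not $\pi$-admissible. Then $S$ is as in {\rm (i)} or {\rm (ii)} of Theorem C.
\end{prop}

\begin{proof}
The Steinberg character shows that $\ell\in\pi$. Suppose that $H$ is as in (1) or (2) of Theorem \ref{HallLie}. Since $H$ is solvable, we are in (1), with $q\leq3$ and all factors of dimension at most $2$. If $q=3$, then $n\neq4$, and the type $(1,2,2)$ is impossible because its index is even. So $S$ is $\SL_3(2)$, $\SL_3(3)$, $\SL_4(2)$ or $\SL_5(2)$, and $\pi\cap\pi(S)=\{2,3\}$. By \cite{Atlas}, these groups have a unique irreducible character of degree $7$, $13$, $7$ and $155$, respectively. It extends to $\Aut(S)$ as $|\Out(S)|=2$, contrary to our assumption.

Hence $H$ lies in a Borel subgroup, and $|G:B|$ is a $\pi'$-number. If $\ell=2$ we obtain (ii). So let $\ell$ be odd. Then $|G:B|$ is even, and thus $2\notin\pi$. To reach a contradiction, it is enough to find a non-linear $\chi\in\Irr(G)$ that extends to $\Aut(S)$ and has degree dividing $|G:B|$.

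If $S$ is $G_2(3^f)$ or ${}^2G_2(3^f)$, then $G^*$ has a single class of involutions, and this class contains some $s\in T^*$. Hence $\chi_s$ is $\Aut(S)$-invariant, and it extends because $\Out(S)$ is cyclic.

Now let $S$ be any other group such that $\bG$ has rank at least $2$. Write $\Aut(S)=G\rtimes D$, where $D$ is the group of standard field and graph automorphisms, which normalizes $B$ and $T$. Let $\alpha$ be the highest short root of $\bG$ (the highest root, if there is only one root length). It is invariant under the graph symmetries, so $\alpha(T)\subseteq\FF_q^\times$, where $\FF_q$ is the field of definition. Composing $\alpha$ with the quadratic character of $\FF_q^\times$ gives a $D$-invariant linear character $\lambda$ of $T$. It is dual to $s=\alpha(-1)\in T^*$, where $\alpha$ is now viewed as a cocharacter of $\bT^*$. There is a root $\beta$ with $\langle\alpha,\beta^\vee\rangle=1$, so $s$ is not central. Thus $\chi_s$ is non-linear, and its degree divides $|G:B|$.

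Inflate $\lambda$ to $B$ and extend it to $B\rtimes D$. Inducing, we obtain an extension of $\lambda^G$ to $\Aut(S)$. By the Jordan decomposition of characters, $\chi_s$ occurs in $\lambda^G$ with multiplicity one. It is the only semisimple constituent of $\lambda^G$, so it is $D$-invariant. Its isotypic component therefore affords an extension of $\chi_s$ to $\Aut(S)$.

It follows that $S=\PSL_2(q)$, where $q=\ell^f$. Here $G=\PGL_2(q)$, and $\Aut(S)=G\rtimes\langle\varphi\rangle$ for the standard field automorphism $\varphi$. For $\lambda\in\Irr(T)$ with $\lambda^2\neq1$, the character $\lambda^G$ induced from $B$ is irreducible of degree $q+1$. It is fixed by $\varphi^j$ if $\lambda^{\ell^j}=\lambda^{\pm1}$. If $\ell\geq5$, take $\lambda$ of order $\ell-1$. If $\ell=3$ and $f$ is even, take $\lambda$ of order $4$. In both cases $\lambda^G$ is $\varphi$-invariant and so extends to $\Aut(S)$.

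Therefore $\ell=3$ and $f$ is odd, and $\Out(S)$ is cyclic. Every $\theta\in\Irr(S)$ then extends to its stabilizer in $\Aut(S)$. Inducing such an extension, we see that no non-principal $\theta\in\irrpi S$ can have an $\Aut(S)$-orbit of $\pi'$-length. The two characters of degree $(q-1)/2$ now show that $q-1$ is not a $\pi'$-number. Let $m$ be the $\pi'$-part of $f$. If $m>1$, take $\lambda$ of order $3^m-1$. Then $(\lambda^G)_S$ is irreducible of degree $q+1$, and the length of its orbit divides $m$, which is impossible. So $f$ is a $\pi$-number, and we have (i).
\end{proof}

\section{Groups without Hall subgroups}

By \cite[Theorem A]{GSV}, no assumption on Hall subgroups is needed to find a non-principal character of $\pi'$-degree when $|\pi|\leq2$. We end by showing that no larger set of primes behaves in this way.

\begin{prop}\label{triples}
If $|\pi|\geq3$, then there are infinitely many non-abelian simple groups $S$ with $\irrpi S=\{1_S\}$.
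\end{prop}

\begin{proof}
Choose odd primes $r<p$ in $\pi$, and a third prime $\ell\in\pi$. Let $q$ be a power of $\ell$ with $q\equiv1\pmod{pr}$, and put $S=\PSL_p(q)$. Suppose that $1_S\neq\chi\in\irrpi S$, and view $\chi$ as a character of $\SL_p(q)$. It is not unipotent, since $\ell\nmid\chi(1)$. So it lies in the Lusztig series of a semisimple element $1\neq s\in\PGL_p(q)$. The degree formula \eqref{degree} also holds for $\SL_p(q)$; see \cite[Remark 13.24]{DM}. Hence the preimage $C$ in $\GL_p(q)$ of the centralizer of $s$ has index prime to $pr$.

Let $\tilde s$ be a preimage of $s$. Every element of $C$ conjugates $\tilde s$ to $\zeta\tilde s$, for some scalar $\zeta$ with $\zeta^p=1$. Thus $C$ permutes the eigenspaces of $\tilde s$ over $\overline{\FF}_q$, and the centralizer $C_0$ of $\tilde s$ has index dividing $p$ in $C$. Now $C$ contains a Sylow $p$-subgroup of $\GL_p(q)$, which is absolutely irreducible. So $C$ is transitive on the eigenspaces. As $\tilde s$ is not a scalar, it has $p$ distinct eigenvalues, and they form a coset of the group of $p$-th roots of unity.

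These roots of unity lie in $\FF_q$, so all the eigenvalues have the same degree over $\FF_q$. Therefore $|C_0|$ is $(q-1)^p$ or $q^p-1$, and the $r$-part of $|C|$ divides $(q-1)^p$. On the other hand, $\GL_p(q)$ contains the monomial group of order $(q-1)^p\,p!$, and $r$ divides $p!$. So $r$ divides the index of $C$, a contradiction.
\end{proof}

\end{document}
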